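\documentclass[11pt, reqno]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ind}{\mathbf 1}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof of Popular Differences for Corners\\ in Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a compact abelian group and let $A\subseteq G\times G$ have density $\alpha$. Extending work of Mandache, Berger proved that the density in $A$ of corners $(x,y),(x,y+r),(x+r,y)$, averaged over $r$ in a suitable large Bohr set, is at least $m'(\alpha)-\epsilon$. Here $m'(\alpha)\ge\alpha^4$ comes from a variational problem.

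We give a short, self-contained proof of this theorem. It uses one energy increment and one application of Plancherel's theorem to convolutions, and it needs no arithmetic regularity lemma. It also gives a tower-type bound for the size of the Bohr set.
\end{abstract}

\section{Introduction}

A dense set of integers may contain far fewer arithmetic progressions than a random set of the same density, but the deficit can disappear once the common difference is chosen well. Green \cite{g05} and Green and Tao \cite{gt10} showed, for $k=3$ and $k=4$ respectively, that a subset of $[N]$ of density $\alpha$ contains $(\alpha^k-o(1))N$ progressions of length $k$ with a single nonzero \emph{popular difference}. This had been conjectured by Bergelson, Host, and Kra \cite{bhk05}, whose paper includes Ruzsa's counterexample for $k\ge5$. In two dimensions the first pattern to consider is the \emph{corner} $(x,y),(x,y+r),(x+r,y)$, which appears in every dense set by a theorem of Ajtai and Szemer\'edi \cite{as74}. Chu \cite{c11} found, in the ergodic setting, that the random bound $\alpha^3$ fails for corners while the bound $\alpha^4$ holds.

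Mandache \cite{m18} related the popular density of corners to an extremal problem. For independent uniform $X,Y,Z\in[0,1]$ and measurable $\phi:[0,1]^3\to[0,1]$, put
\[
T(\phi)=\E\big[\E(\phi\mid X,Y)\,\E(\phi\mid X,Z)\,\E(\phi\mid Y,Z)\big],
\qquad
m(\alpha)=\inf_{\E\phi=\alpha}T(\phi),
\]
and let $m'$ be the largest convex function on $[0,1]$ lying below $m$. The bound $T(\phi)\ge m(\E\phi)$ also holds for any independent $X,Y,Z$ taking finitely many values, as one sees by cutting $[0,1]$ into intervals. Mandache constructed sets in every large finite abelian group for which no nonzero difference has corner density above $m(\alpha)+o(1)$. He also proved that in $\F_p^n$, with $p$ fixed, some nonzero difference always attains $m'(\alpha)-o(1)$, and that $m'(\alpha)\ge\alpha^4$. Fox, Sah, Sawhney, Stoner, and Zhao \cite{fsssz} showed that both $m(\alpha)$ and $m'(\alpha)$ are $\alpha^{4-o(1)}$ as $\alpha\to0$.

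Berger \cite{b21} extended Mandache's lower bound to all compact abelian groups. We give a new proof of his theorem, in the following form.

\begin{theorem}\label{thm:main}
For every $0<\epsilon<1$ there is $c>0$ with the following property. If $G$ is a compact abelian group with Haar probability measure $\mu$, and $A\subseteq G\times G$ has measure $\alpha$, then some Bohr set $B=B(S,t)$ satisfies $\mu(B)\ge c$ and
\[
\frac1{\mu(B)}\int_B\iint_{G\times G}\ind_A(x,y)\ind_A(x,y+r)\ind_A(x+r,y)\,dx\,dy\,dr\ \ge\ m'(\alpha)-\epsilon .
\]
Moreover, $|S|\le1/c$ and $c\le t\le\epsilon$, and $S$ may be required to contain any one prescribed character $\xi_0$. One can take $1/c$ to be a tower of twos of height $O(\epsilon^{-4})$.
\end{theorem}

No explicit bound for $c$ is stated in \cite{b21}. The two corollaries drawn there follow at once.

\begin{corollary}\label{cor:finite}
If $G$ is a finite abelian group and $A\subseteq G\times G$ has at least $\alpha|G|^2$ elements, then some $r\ne0$ is the difference of at least $(m'(\alpha)-o(1))|G|^2$ corners in $A$, as $|G|\to\infty$.
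\end{corollary}

\begin{corollary}\label{cor:grid}
If $A\subseteq[n]^2$ has at least $\alpha n^2$ elements, then some integer $r\ne0$ is the difference of at least $(m'(\alpha)-o(1))n^2$ corners in $A$, as $n\to\infty$.
\end{corollary}

To apply the definition of $m$, one must find three independent random variables. The proofs in \cite{m18,b21} do so by nesting an arithmetic regularity argument inside a graph regularity argument, so that the parts of the graph partition become Fourier uniform on most cosets or Bohr cells. They then work one box at a time, discarding exceptional boxes and truncating a candidate for $\phi$ that may exceed $1$.

We never make the parts uniform. We take a random point $W$ of the plane $x+y+z=0$ and add independent small perturbations to its three coordinates. Given $W$, the new coordinates are exactly independent. Our $\phi$ is a single conditional expectation of $\ind_A$, so it already takes values in $[0,1]$. What remains is to show that the perturbation barely changes the conditional expectations of $\phi$. This is Lemma \ref{lem:key}, which follows by expanding a square. The perturbation and this lemma are the new steps.

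The other ingredients are borrowed. The symmetric coordinates and the final use of convexity are Mandache's. Our four conditional expectations are finitary versions of those used by Chu \cite{c11}, and Austin \cite{a16} used a similar decomposition for corners in quasirandom groups. Lemma \ref{lem:shift} is Bogolyubov's argument \cite{b39}, and smoothed Bohr weights appear in \cite{g05,t14}. Lemma \ref{lem:sample} uses Maurey's sampling method \cite{p81}, and Lemma \ref{lem:reg} is an energy increment in the style of \cite{ls07,t06}. All of these steps are proved below.

\subsection{Notation}

Characters are continuous homomorphisms $\xi:G\to\R/\Z$, and $\hat f(\xi)=\int f(x)e^{-2\pi i\xi(x)}dx$. Integrals over $G$ and its powers use Haar probability measure. Sets and functions are Baire measurable, so that products of groups carry the product $\sigma$-algebra. This loses nothing, since $A$ differs from a Baire set by a null set. We write $a=b\pm\eta$ for $|a-b|\le\eta$.

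Let $\Pi$ be a partition of $G$ into finitely many nonempty parts. A function on $G^2$ or $G^3$ is a \emph{$\Pi$-step function} if it is constant on each product of parts. It has \emph{at most $k$ steps} if it is a $\Pi$-step function for some $\Pi$ with at most $k$ parts. The \emph{$z$-slices} of a function $K$ on $G^3$ are the functions $K(\cdot,\cdot,z)$ on $G^2$; we define $x$-slices and $y$-slices likewise.

For $d\in G$, let $P_d=\{(x,y,z)\in G^3:x+y+z=d\}$, and denote the uniform average over $P_d$ by
\[
\E_d\Psi=\iint\Psi(x,y,d-x-y)\,dx\,dy .
\]
This average is symmetric in the three coordinates. Throughout, $\xi_0$ is the prescribed character and $\delta=1/\lceil(22/\epsilon)^2\rceil$.

\section{Bohr set preliminaries}\label{sec:bohr}

For a finite set $S$ of characters, let $\norm x_S$ be the largest distance from $\xi(x)$ to $0$ in $\R/\Z$, over $\xi\in S$. The \emph{Bohr set} of radius $t$ is $B(S,t)=\{x:\norm x_S<t\}$.

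\begin{fact}\label{fact:cells}
For each positive integer $N$, there is a partition of $G$ into at most $N^{|S|}$ cells such that $\norm{x-x'}_S<1/N$ whenever $x,x'$ share a cell. In particular, $\mu(B(S,1/N))\ge N^{-|S|}$.
\end{fact}

\begin{proof}
Cut $\R/\Z$ into $N$ equal half-open arcs, and sort the points $x$ by the arcs containing $\xi(x)$ for $\xi\in S$. A translate of the largest cell lies in $B(S,1/N)$.
\end{proof}

To a partition $\Pi$ with $k$ parts we attach
\[
\rho=\frac{\delta}{20k^2},\qquad
L=(2/\rho)^{2+\rho^{-2}},\qquad
S=\{\xi_0\}\cup\big\{\xi:|\widehat{\ind_p}(\xi)|\ge\rho\text{ for some }p\in\Pi\big\}.
\]
Both $1/\rho$ and $L$ are integers. Since $\sum_{p}\sum_\xi|\widehat{\ind_p}(\xi)|^2=1$, we have $|S|\le1+\rho^{-2}$. We also attach to $\Pi$ the \emph{weight}
\begin{equation}\label{eq:nu}
\nu=\frac1\kappa\int_{\rho/2}^{\rho}\ind_{B(S,t)}\,dt,
\qquad\text{where}\quad
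\kappa=\int_{\rho/2}^{\rho}\mu(B(S,t))\,dt .
\end{equation}
This is an even probability density that vanishes outside $B(S,\rho)$. Fact \ref{fact:cells} gives $\kappa\ge(\rho/2)^{1+|S|}\ge1/L$, and so
\begin{equation}\label{eq:lip}
0\le\nu\le L,\qquad |\nu(x)-\nu(x')|\le L\norm{x-x'}_S .
\end{equation}

The next lemma compares the plane $P_0$ with nearby planes. Notice that it allows $\Psi$ to depend arbitrarily on one coordinate.

\begin{lemma}\label{lem:shift}
If every $z$-slice of $\Psi:G^3\to[-1,1]$ is a $\Pi$-step function, then $\E_d\Psi=\E_0\Psi\pm\delta$ for all $d\in B(S,3\rho)$.
\end{lemma}

\begin{proof}
Let $\Psi_{p,q}(z)$ be the value of $\Psi(\cdot,\cdot,z)$ on $p\times q$. Then
\[
\E_d\Psi=\sum_{p,q\in\Pi}\int\Psi_{p,q}(z)\,(\ind_p*\ind_q)(d-z)\,dz .
\]
For every character $\xi$ we have $|\widehat{\ind_p}(\xi)|\,|e^{2\pi i\xi(d)}-1|\le20\rho$. Indeed, the second factor is at most $6\pi\rho$ if $\xi\in S$, and the first is at most $\rho$ otherwise. By Plancherel's theorem,
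\[
\norm{(\ind_p*\ind_q)(\cdot+d)-\ind_p*\ind_q}_{L^2}\le20\rho\norm{\ind_q}_{L^2}\le20\rho .
\]
Summing over $p,q$ gives $|\E_d\Psi-\E_0\Psi|\le20k^2\rho=\delta$.
\end{proof}

\section{Regularity lemma}

We first show that the functions we will need to test against have boundedly many steps, up to a small error.

\begin{lemma}\label{lem:sample}
Let $\nu$ be the weight of a partition with $k$ parts, and suppose that each $z$-slice of $K:G^3\to[-1,1]$ has at most $4k$ steps. Then
\[
H(x,y)=\int K(x,y,z)\,\nu(x+y+z)\,dz
\]
is within $2\delta$ in $L^2$ of a function $H':G^2\to[-1,1]$ with at most $M(k)=(2L/\delta)^{1+\rho^{-2}}(4k)^{L^2/\delta^2}$ steps.
\end{lemma}

\begin{proof}
Let $n=L^2/\delta^2$, and choose $z_1,\dots,z_n\in G$ independently and uniformly. At each point $(x,y)$, the average
\[
\frac1n\sum_{i=1}^nK(x,y,z_i)\,\nu(x+y+z_i)
\]
has mean $H(x,y)$ and variance at most $L^2/n=\delta^2$. We may therefore fix the $z_i$ so that it is within $\delta$ of $H$ in $L^2$.

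Take the cells of Fact \ref{fact:cells} with $N=2L/\delta$. Inside $\nu$, replace $x$ and $y$ by fixed representatives of their cells. By \eqref{eq:lip}, this changes the average by at most $\delta$ at every point, and the result has at most $N^{|S|}(4k)^n\le M(k)$ steps. Since $|H|\le1$, truncating to $[-1,1]$ does not increase the distance to $H$.
\end{proof}

Now fix $A$, and define three functions on $G^3$, each ignoring one coordinate:
\[
f=\ind_A(x,y),\qquad g=\ind_A(x,-x-z),\qquad h=\ind_A(-y-z,y).
\]
They agree on $P_0$, and we call their common restriction $F$. Given $\Pi$, take $(x,y,z)$ uniformly from $P_0$ and let
\[
f_0(x,y),\qquad g_0(x,z),\qquad h_0(y,z),\qquad \phi(x,y,z)
\]
be the conditional expectations of $F$ given the parts of $\Pi$ containing the listed coordinates. We assign the value $0$ when the conditioning event is null. All four are then $\Pi$-step functions from $G^3$ to $[0,1]$, and $\E_0\phi=\alpha$.

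\begin{lemma}\label{lem:reg}
There is a partition $\Pi$ with $k\le k_0(\delta)$ parts whose weight $\nu$ has the following property. If $U$ is either $F-f_0$ or $F-\phi$, and each $z$-slice of $K:G^3\to[-1,1]$ has at most $4k$ steps, then
\begin{equation}\label{eq:reg}
\left|\iiint U(x,y,-x-y)\,K(x,y,z)\,\nu(x+y+z)\,dx\,dy\,dz\right|\le3\delta .
\end{equation}
The same holds with the coordinates permuted, using $g_0$ for $y$-slices and $h_0$ for $x$-slices. The bound $k_0(\delta)$ is a tower of twos of height $O(\delta^{-2})$.
\end{lemma}

\begin{proof}
Define the energy of a partition to be $\E_0[f_0^2+g_0^2+h_0^2+\phi^2]\in[0,4]$, and start with the trivial partition. Suppose the current partition $\Pi$ fails the conclusion. By symmetry we may assume that \eqref{eq:reg} fails, which means that $|\E_0[UH]|>3\delta$ for a function $H$ as in Lemma \ref{lem:sample}. Since $|U|\le1$, its approximation $H'$ satisfies $|\E_0[UH']|>\delta$.

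Refine $\Pi$ to a partition $\Pi'$ with at most $kM(k)$ parts for which $H'$ is a $\Pi'$-step function, and mark the new conditional expectations with primes. Then $\E_0[FH']=\E_0[f_0'H']=\E_0[\phi'H']$. By Cauchy--Schwarz,
\[
\E_0(f_0'-f_0)^2>\delta^2\qquad\text{or}\qquad\E_0(\phi'-\phi)^2>\delta^2,
\]
according to the choice of $U$. By Pythagoras' theorem, one of the four terms of the energy increases by more than $\delta^2$, and none decreases. The process therefore stops after at most $4\delta^{-2}$ refinements. The bound on $k_0$ follows from $kM(k)\le\exp\exp\big((k/\delta)^{O(1)}\big)$.
\end{proof}

From now on $\Pi$ is the partition given by Lemma \ref{lem:reg}, and $\rho,L,S,\nu$ are attached to it as in Section \ref{sec:bohr}.

\section{Counting}

Write $\Lambda(r)=\iint\ind_A(x,y)\ind_A(x,y+r)\ind_A(x+r,y)\,dx\,dy$ for the density of corners with difference $r$. Substituting $z=-r-x-y$ shows that $\Lambda(r)=\E_{-r}[fgh]$.

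\begin{lemma}\label{lem:count}
We have $\int\Lambda(r)\nu(r)\,dr=\E_0[f_0g_0h_0]\pm10\delta$.
\end{lemma}

\begin{proof}
As $\nu$ is even, the left side equals $\iiint fgh\,\nu(x+y+z)\,dx\,dy\,dz$. Write
\[
fgh-f_0g_0h_0=(f-f_0)\,gh+(g-g_0)\,f_0h+(h-h_0)\,f_0g_0 .
\]
Since $g$ and $h$ are indicator functions, the $z$-slices of $gh$ have at most $4$ steps, the $y$-slices of $f_0h$ have at most $2k$, and the $x$-slices of $f_0g_0$ have at most $k$. By Lemma \ref{lem:reg}, each of the three terms contributes at most $3\delta$ in absolute value. The remaining integral is
\[
\iiint f_0g_0h_0\,\nu(x+y+z)\,dx\,dy\,dz=\int\E_r[f_0g_0h_0]\,\nu(r)\,dr,
\]
which is $\E_0[f_0g_0h_0]\pm\delta$ by Lemma \ref{lem:shift}.
\end{proof}

\section{Reduction to the variational problem}

It remains to compare $\E_0[f_0g_0h_0]$ with $m'(\alpha)$. We need one property of $m'$, which is essentially in \cite{m18}.

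\begin{fact}\label{fact:m}
The function $m'$ is nondecreasing and $3$-Lipschitz.
\end{fact}

\begin{proof}
For $a_1,a_2,a_3\in[0,1]$ we have $a_1a_2a_3\ge\max(0,a_1+a_2+a_3-2)$. Hence the convex function $\max(0,3s-2)$ lies below $m(s)$, and constant functions $\phi$ show that $m(s)\le s^3$. So $\max(0,3s-2)\le m'(s)\le s^3$. Thus chords of $m'$ starting at $0$ have slope at least $0$, and chords ending at $1$ have slope at most $3$. By convexity, every chord has slope in $[0,3]$.
\end{proof}

Let $W=(W_1,W_2,W_3)$ be uniform on $P_0$, and let $u_1,u_2,u_3\in G$ have density $\nu$, with $W,u_1,u_2,u_3$ independent. Set
\[
(X,Y,Z)=(W_1+u_1,\ W_2+u_2,\ W_3+u_3).
\]
We will use this random point in two ways.
\begin{enumerate}
\item[(a)] Given $W$, the coordinates $X,Y,Z$ are independent.
\item[(b)] Given $u_1,u_2,u_3$, the point is uniform on $P_d$, where $d=u_1+u_2+u_3\in B(S,3\rho)$.
\end{enumerate}
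Under an expectation $\E$ with no subscript, functions on $G^3$ are evaluated at $(X,Y,Z)$ unless other arguments are shown. From (b) and Lemma \ref{lem:shift} we get
\begin{equation}\label{eq:transfer}
\E\phi=\alpha\pm\delta,\qquad \E[f_0g_0h_0]=\E_0[f_0g_0h_0]\pm\delta .
\end{equation}
The conditional expectations relevant to (a) are
\[
\tilde f=\E(\phi\mid W,X,Y),\qquad \tilde g=\E(\phi\mid W,X,Z),\qquad \tilde h=\E(\phi\mid W,Y,Z).
\]

\begin{lemma}\label{lem:key}
Each of $\E(\tilde f-f_0)^2$, $\E(\tilde g-g_0)^2$ and $\E(\tilde h-h_0)^2$ is at most $7\delta$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat the first. Put $D=\phi-f_0$, a $\Pi$-step function from $G^3$ to $[-1,1]$. As $f_0$ ignores the third coordinate, $\tilde f-f_0=\E(D\mid W,X,Y)$. Let $u'$ have density $\nu$ and be independent of everything else. Given $W,X,Y$, the variables $Z$ and $W_3+u'=Z+u'-u_3$ are independent and identically distributed, so
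\[
\E(\tilde f-f_0)^2=\E\big[D(X,Y,Z)\,D(X,Y,Z+u'-u_3)\big].
\]
Condition on $u_1,u_2,u_3,u'$. The $z$-slices of $\Psi(x,y,z)=D(x,y,z)D(x,y,z+u'-u_3)$ are $\Pi$-step functions, so (b) and Lemma \ref{lem:shift} let us move to the plane $P_0$:
\begin{align*}
\E(\tilde f-f_0)^2
&\le\delta+\E_{u_3,u'}\iint D(x,y,-x-y)\,D(x,y,u'-u_3-x-y)\,dx\,dy\\
&=\delta+\E_{u_3}\iiint D(x,y,-x-y)\,D(x,y,z-u_3)\,\nu(x+y+z)\,dx\,dy\,dz .
\end{align*}
In the second line we substituted $z=u'-x-y$. On $P_0$ we have $D=(F-f_0)-(F-\phi)$. For each fixed $u_3$, two applications of \eqref{eq:reg} with $K(x,y,z)=D(x,y,z-u_3)$ therefore bound the last integral by $6\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Given $W$, the parts of $\Pi$ containing $X,Y,Z$ are independent by (a), and $\phi$ is a $[0,1]$-valued function of these parts. The definition of $m$ gives
\[
\E(\tilde f\tilde g\tilde h\mid W)\ge m\big(\E(\phi\mid W)\big)\ge m'\big(\E(\phi\mid W)\big).
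\]
By Jensen's inequality, \eqref{eq:transfer} and Fact \ref{fact:m},
\[
\E[\tilde f\tilde g\tilde h]\ge m'(\E\phi)\ge m'(\alpha)-3\delta .
\]
The six functions in Lemma \ref{lem:key} take values in $[0,1]$, so that lemma and Cauchy--Schwarz give $\E[f_0g_0h_0]=\E[\tilde f\tilde g\tilde h]\pm3\sqrt{7\delta}$. Together with Lemma \ref{lem:count} and \eqref{eq:transfer}, this yields
\[
\int\Lambda(r)\nu(r)\,dr\ \ge\ \E[f_0g_0h_0]-11\delta\ \ge\ m'(\alpha)-14\delta-3\sqrt{7\delta}\ \ge\ m'(\alpha)-\epsilon,
\]
since $14\delta+3\sqrt{7\delta}\le22\sqrt\delta\le\epsilon$.

By \eqref{eq:nu}, the density $\nu$ is a weighted average of the densities $\ind_{B(S,t)}/\mu(B(S,t))$ for $\rho/2\le t\le\rho$. Hence for some such $t$, the average of $\Lambda$ over $B=B(S,t)$ is at least $m'(\alpha)-\epsilon$. We have $\xi_0\in S$, $|S|\le L$ and $1/L\le t\le\epsilon$, and Fact \ref{fact:cells} gives $\mu(B)\ge1/L$. Finally, $k\le k_0(\delta)$, so $L$ is at most a tower of twos of height $O(\delta^{-2})=O(\epsilon^{-4})$.
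\end{proof}

\section{Concluding remarks}

We finish with the corollaries. The use of a prescribed character to prevent wraparound follows \cite{g05,b21}.

\begin{proof}[Proof of Corollaries \ref{cor:finite} and \ref{cor:grid}]
Fix $\epsilon$ and apply Theorem \ref{thm:main} to a finite group $G$. Since $m'$ is nondecreasing, the average of $\Lambda$ over $B$ is at least $m'(\alpha)-\epsilon$. The difference $r=0$ contributes at most $1/(c|G|)$ to this average. So for large $|G|$, some nonzero $r\in B$ has $\Lambda(r)\ge m'(\alpha)-2\epsilon$. This proves Corollary \ref{cor:finite}.

For Corollary \ref{cor:grid}, regard $A$ as a subset of $(\Z/n\Z)^2$ and prescribe $\xi_0(x)=x/n$. The difference just found is then represented by a nonzero integer $r$ with $|r|<\epsilon n$. At most $2\epsilon n^2$ points $(x,y)\in[n]^2$ have $x+r$ or $y+r$ outside $[n]$. Discarding them leaves at least $(m'(\alpha)-4\epsilon)n^2$ corners of difference $r$ in the original set.
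\end{proof}

For three-term progressions, Fox, Pham, and Zhao \cite{fpz} showed that tower-type bounds are necessary in Green's theorem. We do not know whether they are necessary in Theorem \ref{thm:main}.

\end{document}
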